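\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[a4paper,margin=27mm]{geometry}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the integration kernels of banana integrals\\ at any loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the banana integrals with any number of loops and arbitrary masses have an $\eps$-form
in which every entry is the dlog form of a series with integer coefficients.
In one variable the integration kernels are therefore Lambert series with integer exponents.
This proves and strengthens the integrality of the $q$-expansions observed for equal masses at low loop orders.
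The proof is elementary and covers all primes.
A kernel which is a holomorphic modular form of weight at least two is forced to be an Eisenstein series.
For three lines of equal mass and any number of massless lines we give the $\eps$-form explicitly.
This yields Feynman integrals at every loop order $l\ge2$ which evaluate, to all orders in $\eps$,
to iterated integrals of Eisenstein series for $\Gamma_1(6)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic problem in the theory of Feynman integrals is to characterise the integration kernels from which they are built.
It is best understood for multiple polylogarithms, where one brings the differential equations into an $\eps$-form
$dJ=\eps AJ$ with dlog forms as entries of $A$ \cite{Henn}.
The next case is the elliptic one.
Adams and Weinzierl \cite{AWtalk,AW1,AW2} obtained an $\eps$-form for the equal-mass sunrise integral
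and for several two-loop integrals containing it. Their kernels are modular forms for $\Gamma_1(6)$.
By now $\eps$-forms are known for equal-mass banana integrals \cite{PWW3,PWW4,PWW},
through an ansatz for any loop order which has been worked out up to six loops,
and for banana integrals with unequal masses at low loop orders \cite{BMW,MS,DMPSS,PTWW}.
There are also general algorithms \cite{GNTW,Aspects,Bree1,Bree2}.

Much less is known about the kernels which these methods produce.
With four massive lines one meets meromorphic modular forms \cite{BDM21,PWW3},
and in general the kernels contain iterated integrals of periods of Calabi--Yau manifolds.
An integration divides the coefficient of $q^k$ by $k$, so one would expect growing denominators.
Instead, the $q$-expansions of the equal-mass banana kernels were observed to have integer coefficients \cite{PWW3,PWW,Aspects}.
At three loops this observation leads to magnetic modular forms \cite{Magnetic}.
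We are not aware of a proof for a general number of loops.

In this paper we prove a stronger statement, for any number of loops and arbitrary masses.
In the mirror coordinates $q=(q_1,\dots,q_N)$ at large momentum the differential equation can be written as
\begin{equation}
\label{main}
 dJ=\eps\Big[\sum_{i=1}^N H_i\,d\ln q_i-\sum_{k\neq0}C_k\,d\ln\big(1-q_1^{k_1}\cdots q_N^{k_N}\big)\Big]J ,
\end{equation}
where all $H_i$ and all $C_k$ are matrices with \emph{integer} entries (theorem~\ref{thm:main}).
We obtain in addition the following results:
\begin{enumerate}
\item For equal masses all kernels, including the $Y$-invariants, have integer $q$-expansions (theorem~\ref{thm:equal}).
The $\eps$-forms in the literature are related to ours by constant matrices and a change of normalisation (proposition~\ref{prop:unique}).
\item If a kernel is a holomorphic modular form of weight at least two, it has no cuspidal part (proposition~\ref{prop:eis}).
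\item The $\eps$-form of the sunrise integral in \cite{AWtalk} is the first member of an explicit family with
any number of loops, whose kernels are Eisenstein series for $\Gamma_1(6)$ (theorem~\ref{thm:family}).
The graph of the next member occurs in the three-loop electron self-energy \cite{Selfenergy}.
\end{enumerate}

Let us comment on related work in mathematics.
The integrality of mirror maps of the type considered here is known \cite{KR}, and $p$-adic methods give
the $p$-integrality of certain instanton numbers outside a finite set of primes \cite{BV}.
At $\eps=0$ banana integrals have been related to local Gromov--Witten invariants \cite{BKV,MV1,MV2},
and the genus-zero Gopakumar--Vafa invariants of semi-positive varieties are integers \cite{IP,Chou}.
Eq.~(\ref{main}) is an $\eps$-dependent counterpart of the latter statement. Our proof does not use these results,
but it borrows two ideas.
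The construction of the $\eps$-form, which for us is a preliminary step,
is the Birkhoff factorisation familiar from quantum cohomology \cite{Guest,CG}.
The idea of deriving integrality from the poles of a deformed series at roots of unity
comes from Donaldson--Thomas theory \cite{KS} and quantum $K$-theory \cite{GT,CL,Chou}.

\section{Lambert series}
\label{sec:lambert}

Let $y=(y_1,\dots,y_N)$ and $\theta_i=y_i\,\partial/\partial y_i$.
For $k\in\Z_{\ge0}^N$ we set $y^k=y_1^{k_1}\cdots y_N^{k_N}$, and $r|k$ means that $r$ divides every $k_i$.
For any vector, $|\cdot|$ denotes the sum of its components.

A power series $S=\sum_{k\ne0}S_ky^k$ with rational coefficients has a unique expansion
\begin{equation}
\label{moebius}
 S=-\sum_{k\neq0}n_k\ln(1-y^k),
 \qquad
 n_k=\sum_{r|k}\frac{\mu(r)}{r}\,S_{k/r},
\end{equation}
where $\mu$ is the M\"obius function.
We have $e^S=\prod_k(1-y^k)^{-n_k}$. Comparing coefficients in the order of increasing $|k|$ shows
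that the exponents $n_k$ are all integers if and only if $e^S\in\Z[[y]]$.
We call a one-form
\begin{equation}
 \omega=\sum_i\kappa_i\,d\ln y_i+dS
\end{equation}
\emph{arithmetic} if all $\kappa_i$ and all $n_k$ are integers.
Equivalently, $\omega=d\ln(y^\kappa w)$ with $\kappa\in\Z^N$, $w\in\Z[[y]]$ and $w(0)=1$.

Integer linear combinations of arithmetic forms are arithmetic, and the property survives if we set variables equal.
It is also invariant under a change of variables $q_i=y_iw_i(y)$ with $w_i\in\Z[[y]]$ and $w_i(0)=1$,
because the inverse change has the same shape.

In one variable an arithmetic form is $f\,dq/q$ with a Lambert series
\begin{equation}
 f=\sum_{k\ge0}f_kq^k=\kappa+\sum_{k\ge1}k\,n_k\frac{q^k}{1-q^k}.
\end{equation}
From $f_k=\sum_{d|k}d\,n_d$ we see that the $f_k$ are integers which satisfy the Gauss congruences
\begin{equation}
\label{gauss}
 f_{kp^j}\equiv f_{kp^{j-1}}\pmod{p^j}
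\end{equation}
for all primes $p$ and all $j,k\ge1$.

\section{Modular forms}
\label{sec:modular}

Let us see what this condition means for a holomorphic modular form of weight $w\ge2$ for $\Gamma_1(L)$, with $q=e^{2\pi i\tau}$.
We recall some facts on the Hecke operators for primes $p\equiv1\bmod L$ \cite{DS,Deligne}.
They act on the Fourier coefficients by
\begin{equation}
\label{hecke}
 (T_pf)_k=f_{pk}+p^{w-1}f_{k/p},
\end{equation}
where $f_{k/p}=0$ if $p\nmid k$.
On the Eisenstein subspace $T_p$ is multiplication by $1+p^{w-1}$.
On the cusp forms the $T_p$ are simultaneously diagonalisable. Their eigenvalues are algebraic integers of absolute value
at most $2p^{(w-1)/2}$, which is less than $1+p^{w-1}$.

\begin{proposition}
\label{prop:eis}
Let $f$ be a holomorphic modular form of weight $w\ge2$ for $\Gamma_1(L)$.
If $f\,dq/q$ is arithmetic, then $f$ lies in the Eisenstein subspace.
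\end{proposition}

\begin{proof}
Suppose that the cuspidal part of $f$ is not zero.
A finite product of factors $T_{p'}-\lambda$, with eigenvalues $\lambda$, maps $f$ to a non-zero cusp form $g$
with $T_pg=\lambda_pg$ for all primes $p\equiv1\bmod L$.
The coefficients of $g$ are integers of a number field.
By eq.~(\ref{hecke}) they satisfy eq.~(\ref{gauss}) for all primes other than the finitely many $p'$.

Choose $k$ with $g_k\ne0$, such a prime $p\equiv1\bmod L$ coprime to $g_k$, and a prime ideal $\mathfrak p$ above $p$.
By eq.~(\ref{gauss}) the sequence $g_{kp^j}$ has a $\mathfrak p$-adic limit, which is congruent to $g_k$ and hence not zero.
Taking the limit in $g_{kp^{j+1}}+p^{w-1}g_{kp^{j-1}}=\lambda_pg_{kp^j}$ gives $\lambda_p=1+p^{w-1}$.
This is impossible for a cusp form.
\end{proof}

\section{Banana integrals}
\label{sec:banana}

Let us consider two vertices joined by $l+1$ lines, with $l\ge1$.
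We give $N\ge1$ of the lines the non-zero masses $m_1,\dots,m_N$. The other $n=l+1-N$ lines are massless.
We work in $2-2\eps$ dimensions with Euclidean momenta $p_1+\dots+p_{l+1}=P$, where $P^2=-p^2$, and set
\begin{equation}
 I=\eps^le^{l\eps\gamma_E}(P^2)^{1+l\eps}\int\prod_{j=1}^l\frac{d^{2-2\eps}p_j}{\pi^{1-\eps}}\;
 \prod_{j=1}^{l+1}\frac1{p_j^2+m_j^2},
 \qquad y_i=\frac{m_i^2}{p^2}.
\end{equation}
If we write each massive propagator as a Mellin--Barnes integral and carry out the massless loop integrations, we get
\begin{equation}
 I=\eps^le^{l\eps\gamma_E}\Gamma(-\eps)^n\int
 \frac{\Gamma(1+|s|+l\eps)}{\Gamma(-|s|-(l+1)\eps)}
 \prod_{i=1}^N\Gamma(-s_i)\Gamma(-s_i-\eps)(-y_i)^{s_i}\frac{ds_i}{2\pi i}.
\end{equation}
Let $\Omega=\{0,-1\}^N$.
For $P^2>(m_1+\dots+m_N)^2$ the residues at $s=k+\eps\nu$ with $\nu\in\Omega$ give the
known representation by Lauricella series \cite{BBBS}:
\begin{equation}
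\label{lauricella}
 I=\sum_{\nu\in\Omega}c_\nu\,(-y)^{\eps\nu}\,F\big|_{h=\nu},
 \qquad
 F=\sum_k\frac{\big(1+\eps(|h|+l)\big)_{|k|}\big(1+\eps(|h|+l+1)\big)_{|k|}}
 {\prod_i(1+\eps h_i)_{k_i}\,(1+\eps h_i+\eps)_{k_i}}\;y^k .
\end{equation}
Here $(x)_k$ is the Pochhammer symbol. The coefficients depend only on $j=-|\nu|$:
\begin{equation}
\label{boundary}
 c_\nu=c^{(j)}=\eps^le^{l\eps\gamma_E}\,
 \frac{\Gamma(\eps)^j\,\Gamma(-\eps)^{l+1-j}\,\Gamma(1+(l-j)\eps)}{\Gamma(-(l+1-j)\eps)} .
\end{equation}
They are regular at $\eps=0$. They vanish identically only for $j=l+1$, which requires $n=0$.

From now on we treat $h=(h_1,\dots,h_N)$ as indeterminates.
The first two orders of $F$ define the holomorphic period $\psi$ and the mirror coordinates $q_i$:
\begin{equation}
\label{mirror}
 F=\psi\Big[1+\eps\Big(\varphi_0+\sum_ih_i\varphi_i\Big)+O(\eps^2)\Big],
 \qquad
 \psi=\sum_k\Big(\frac{|k|!}{k_1!\cdots k_N!}\Big)^2y^k,
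 \qquad
 q_i=y_ie^{\varphi_i}.
\end{equation}

\begin{theorem}
\label{thm:main}
For all $l$ and $N$ there is a vector $J$, with $2^N$ components if $n>0$ and $2^N-1$ components if $n=0$,
which has the following properties.
\begin{description}
\item[(i)] For generic $\eps$ its components are a basis of the space spanned by $I$ and its derivatives
over the functions meromorphic at $y=0$.
Each component is obtained from $I$ by applying a polynomial in $\theta_i/\eps$ and $1/\eps$,
whose coefficients are convergent series in $\Z[[y]]$.
\item[(ii)] We have $dJ=\eps AJ$, where $A$ is independent of $\eps$ and every entry of $A$ is arithmetic.
\item[(iii)] We have $q_i/y_i\in\Z[[y]]$. Hence the entries are also arithmetic in $q$, and eq.~(\ref{main}) holds.
The sum in eq.~(\ref{main}) converges near $q=0$.
\end{description}
\end{theorem}

We construct $J$ in the next section and prove the integrality in section~\ref{sec:roots}.

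\section{Differential operators}
\label{sec:operators}

We start with a lemma which we will use over several rings.
Let $R$ be a commutative ring and $v$ a formal variable. We set
\begin{equation}
 V(R,v)=R[h]((v))[[y]] .
\end{equation}
Thus the coefficient of each $y^k$ is a Laurent series in $v$, whose coefficients are polynomials in $h$.
We denote by $[G]$ the part of $G\in V(R,v)$ with non-positive powers of $v$.
Let $D_1,\dots,D_N$ be commuting $R[v,1/v]$-linear operators on $V(R,v)$ with $D_iG=h_iG+O(y)$ for all $G$.
We call an operator \emph{admissible} if it has the form
\begin{equation}
 {\cal P}=\sum_ky^k\,{\cal P}_k(D_1,\dots,D_N,1/v),
\end{equation}
where the ${\cal P}_k$ are polynomials with coefficients in $R$.

\begin{lemma}
\label{lem:birkhoff}
Let $\Phi=1+O(y)$ be an element of $V(R,v)$.
For every $g\in R[h,1/v][[y]]$ there is exactly one admissible operator ${\cal P}$ with $[{\cal P}\Phi]=g$.
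\end{lemma}

\begin{proof}
The coefficient of $y^k$ in $[{\cal P}\Phi]$ equals ${\cal P}_k(h,1/v)$ plus terms which involve only the ${\cal P}_{k'}$ with $|k'|<|k|$.
This determines the ${\cal P}_k$ recursively.
\end{proof}

By uniqueness the construction commutes with homomorphisms of the ring $R$.
Let us apply it to
\begin{equation}
 R=\Q,\qquad v=\eps,\qquad\Phi=F,\qquad D_i=h_i+\theta_i/\eps .
\end{equation}
For every polynomial $a\in\Q[h]$ we obtain an operator ${\cal P}_a$ and a series
\begin{equation}
\label{defM}
 M_a={\cal P}_aF=a+\eps\,S(a)+O(\eps^2),\qquad S(a)\in\Q[h][[y]].
\end{equation}
At $y=0$ we have $M_a=a$. For example, $M_1=F/\psi$ and $S(1)=\varphi_0+\sum_ih_i\varphi_i$.
We define
\begin{equation}
\label{defA}
 A_i\,a=h_ia+\theta_iS(a)
\end{equation}
and extend the maps $a\mapsto M_a$ and $A_i$ linearly to $\Q[h,1/\eps][[y]]$, treating $y$ and $1/\eps$ as scalars.
Since $D_iy^k=y^k(D_i+k_i/\eps)$, the operator $D_i{\cal P}_a$ is again admissible.
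Eq.~(\ref{defM}) gives $[D_iM_a]=A_ia$. Uniqueness therefore implies
\begin{equation}
\label{deqM}
 D_iM_a=M_{A_ia},\qquad a\in\Q[h].
\end{equation}
This is an $\eps$-form of infinite rank. We reduce it to finite rank with the ideal
${\cal I}\subset\Q[h]$ of polynomials vanishing on $\Omega$, which is generated by the $h_i(h_i+1)$.

\begin{lemma}
\label{lem:finite}
\begin{description}
\item[(i)] If $\deg a\le d$, then ${\cal P}_a$ has total degree at most $d$ in the $D_i$ and $1/\eps$,
and $S(a)$ has degree at most $d+1$ in $h$. The coefficients of both are convergent series in $y$.
\item[(ii)] If all $A_i$ map $\Z[h]$ to $\Z[h][[y]]$, then ${\cal P}_a$ has coefficients in $\Z[[y]]$ for all $a\in\Z[h]$.
\item[(iii)] If ${\cal P}$ is admissible and $[{\cal P}F]$ has coefficients in ${\cal I}$, then so has ${\cal P}F$.
\end{description}
\end{lemma}

\begin{proof}
The series $F$ is a holomorphic function of $(y,\eps h,\eps)$ near the origin.
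Its coefficient of $\eps^j$ is therefore convergent and has degree at most $j$ in $h$.
An operator of total degree $d$ raises this bound to $j+d$. Hence the claim on ${\cal P}_a$ in (i) implies the claim on $S(a)$.

We use induction on $d$, starting from ${\cal P}_1=1/\psi$.
Write each monomial of degree $d+1$ in one way as $h_ib$.
The corresponding elements $A_ib=h_ib+O(y)$, together with the monomials of degree at most $d$,
are related to the monomials of degree at most $d+1$ by a finite matrix $1+O(y)$ with convergent entries.
We invert this matrix and use eq.~(\ref{deqM}).
This expresses ${\cal P}_a$ for $\deg a=d+1$ through the $D_i{\cal P}_b$ and ${\cal P}_b$ with $\deg b\le d$, and proves (i).
Under the assumption of (ii) the matrix and its inverse have entries in $\Z[[y]]$, which proves (ii).

For (iii) we note that the ratio of consecutive coefficients in eq.~(\ref{lauricella}) gives
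\begin{equation}
\label{defL}
 L_iF=h_i(h_i+1)\,F\big|_{y_i=0},
 \qquad
 L_i=D_i(D_i+1)-(|D|+l)(|D|+l+1)\,y_i .
\end{equation}
The admissible operator $y^kQ(D,1/\eps)L_i$, with a polynomial $Q$, thus maps $F$ to a series with coefficients in ${\cal I}$.
Its leading term is $y^kQ(h,1/\eps)h_i(h_i+1)$.
If $g$ has coefficients in ${\cal I}$, we can therefore solve $[{\cal P}F]=g$ order by order with a sum of such operators.
By uniqueness this sum is the given operator.
\end{proof}

We now define the integrals
\begin{equation}
\label{defJ}
 J_a=\sum_{\nu\in\Omega}c_\nu(-y)^{\eps\nu}M_a\big|_{h=\nu}.
\end{equation}
By lemma~\ref{lem:finite}~(iii), $J_a$ depends only on the values of $a$ on $\Omega$.
Because of $\theta_i(-y)^{\eps h}=\eps(-y)^{\eps h}D_i$, we obtain $J_a$ by applying ${\cal P}_a$ to $I$,
with $D_i$ replaced by $\theta_i/\eps$.
Furthermore $I=\psi J_1$, and eq.~(\ref{deqM}) becomes $\theta_iJ_a=\eps J_{A_ia}$.

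Let $\chi_\nu\in\Z[h]$ be the product of factors $-h_i$ or $1+h_i$ which is one at $\nu$ and zero on the rest of $\Omega$.
The vector $J=(J_{\chi_\nu})$ satisfies $dJ=\eps AJ$ with
\begin{equation}
\label{entries}
 A_{\nu\nu'}=\delta_{\nu\nu'}\sum_i\nu_i\,d\ln y_i+dS(\chi_\nu)\big|_{h=\nu'} .
\end{equation}

For $n=0$ one component of this vector vanishes.
To see this, let $\{\lambda,\lambda'\}=\{l,l+1\}$ and $|\nu|=-\lambda$.
Then $(|h|+\lambda)\chi_\nu=\sum_iQ_i(h)h_i(h_i+1)$ for some polynomials $Q_i$, and
\begin{equation}
 \sum_iQ_i(D)L_i=(|D|+\lambda)\,{\cal P},
 \qquad
 {\cal P}=\chi_\nu(D)-(|D|+\lambda')\sum_iQ_i(D)\,y_i .
\end{equation}
On $\Omega$ the series ${\cal P}F$ is annihilated by $|D|+\lambda$, which multiplies $y^k$ by a non-zero factor if $k\neq0$.
Hence ${\cal P}F=\chi_\nu$ on $\Omega$. Lemma~\ref{lem:finite}~(iii) gives
\begin{equation}
\label{tadpole}
 M_{\chi_\nu}=\chi_\nu\ \mbox{ on }\Omega,
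 \qquad
 J_{\chi_\nu}=c_\nu(-y)^{\eps\nu}.
\end{equation}
For $\lambda=l$ these are the tadpole integrals. For $\lambda=l+1$ we get zero, and we delete this component
together with its row and column in $A$.

The remaining components are linearly independent.
Indeed, the factors $(-y)^{\eps\nu}$ are independent over the meromorphic functions, the remaining $c_\nu$ are not zero,
and the matrix $M_{\chi_\nu}|_{h=\nu'}$ is the identity at $y=0$.
The last fact also shows that the $c_\nu$ are the regularised boundary values at $y=0$.
Thus $J$ is determined to all orders in $\eps$ by iterated integrals \cite{Chen} of the entries of $A$.

\section{Roots of unity}
\label{sec:roots}

We now come to the central statement.

\begin{proposition}
\label{prop:int}
Let $a\in\Z[h]$ and $S(a)=\sum_{k\ne0}S_ky^k$. Then for all $k\ne0$
\begin{equation}
\label{claim}
 \sum_{r|k}\frac{\mu(r)}{r}\,S_{k/r}\in\Z[h].
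\end{equation}
\end{proposition}

This completes the proof of theorem~\ref{thm:main}.
With $a=\chi_\nu$, eqs.~(\ref{moebius}) and (\ref{entries}) give part (ii).
With $a=1$ we get $e^{\varphi_i}\in\Z[[y]]$, which is part (iii).
The sum in eq.~(\ref{main}) converges because the $C_k$ grow at most exponentially, by lemma~\ref{lem:finite}~(i) and eq.~(\ref{moebius}).
Finally, $\theta_iS(a)$ has integer coefficients, so lemma~\ref{lem:finite}~(ii) gives the integrality in part (i).

In order to prove the proposition we
\begin{enumerate}
\item deform $S_k$ to a rational function $\hat S_k$ of a new variable $t$,
\item study near a root of unity of order $r$ those terms of the deformed series whose exponents are divisible by $r$,
\item show that the other terms do not change the polar part of $\hat S_k$,
\item sum the residues of $\hat S_k$.
\end{enumerate}

\paragraph{Step 1.}
Let $R_t$ be the ring generated over $\Z$ by $t$, $1/t$ and all $1/(1-t^j)$ with $j\geq1$. With a formal variable $u$ we set
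\begin{equation}
 X_i=1+uh_i,\qquad X=X_1\cdots X_N,\qquad\Lambda=1+u,\qquad
 \langle Z\rangle_k=\prod_{j=1}^k(1-t^jZ).
\end{equation}
We deform the series $F$ and the operators $D_i$ to
\begin{equation}
 \hat F=\sum_k\hat F_k\,y^k,
 \qquad
 \hat F_k=\frac{\langle X\Lambda^l\rangle_{|k|}\langle X\Lambda^{l+1}\rangle_{|k|}}
 {\prod_i\langle X_i\rangle_{k_i}\langle X_i\Lambda\rangle_{k_i}},
 \qquad
 \hat D_i=\frac{T_i-1}{u},
\end{equation}
where $T_i=X_it^{\theta_i}$ multiplies the coefficient of $y^k$ by $X_it^{k_i}$.
We have $\hat F\in V(R_t,u)$. Lemma~\ref{lem:birkhoff} gives a unique admissible operator $\hat{\cal P}_a$ with
\begin{equation}
\label{defShat}
 \hat{\cal P}_a\hat F=a+u\sum_k\hat S_k\,y^k+O(u^2),
 \qquad\hat S_k\in R_t[h].
\end{equation}
Apart from $t=0$ and $t=\infty$, the poles of $\hat S_k$ lie at roots of unity.

\paragraph{Step 2.}
Let $\zeta$ be a primitive $r$-th root of unity, $r\ge1$. We set
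\begin{equation}
 t=\zeta e^z,\qquad u=z\eps,\qquad R_0=\C[[z]],\qquad K_0=\C((z)).
\end{equation}
This embeds $R_t$ into $K_0$. We write $y^r=(y_1^r,\dots,y_N^r)$ and consider the partial series
\begin{equation}
 \hat F^{(r)}=\sum_k\hat F_{rk}\,y^{rk}.
\end{equation}
Each argument $Z$ in $\hat F_k$ has the form $Z=1+z\eps x+O(z^2)$, where $x$ is one of $h_i$, $h_i+1$, $|h|+l$ and $|h|+l+1$.
If $r\nmid j$, then $1-t^jZ=1-\zeta^j+O(z)$. If $j=rj'$, then $1-t^jZ=-rz\,(j'+x\eps/r+O(z))$.
Together with $\prod_{j=1}^{r-1}(1-\zeta^j)=r$ this gives
\begin{equation}
 \langle Z\rangle_{rj}=(-r^2z)^j\big\{(1+x\eps/r)_j+O(z)\big\}.
\end{equation}
The curly bracket is a unit in $R_0[h][[\eps]]$, since at $\eps=0$ it is independent of $h$ and equals $j!+O(z)$.
The powers of $-r^2z$ cancel between the numerator and the denominator of $\hat F_{rk}$. Hence
\begin{equation}
\label{limitF}
 \hat F^{(r)}\in R_0[h][[\eps]][[y^r]],
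 \qquad
 \hat F^{(r)}\big|_{z=0}=F(y^r,\eps/r).
\end{equation}
For the operators we have
\begin{equation}
\label{limitD}
 \hat D_i\,y^{rk}=y^{rk}\Big(e^{rk_iz}\hat D_i+\frac{e^{rk_iz}-1}{z}\,\frac1\eps\Big).
\end{equation}
Both coefficients lie in $R_0$. At $z=0$ the operator $\hat D_i$ multiplies $y^{rk}$ by $h_i+rk_i/\eps$,
so it becomes $D_i$ in the variables $(y^r,\eps/r)$.

We may therefore apply lemma~\ref{lem:birkhoff} to $\hat F^{(r)}$, over the ring $R_0$, with $v=\eps$ and with the variables $y^r$.
For $b\in R_0[h]$ it gives a series
\begin{equation}
\label{defU}
 U_b=b+\eps\,\sigma(b)+O(\eps^2)=b+\frac uz\,\sigma(b)+O(u^2),
 \qquad\sigma(b)\in R_0[h][[y^r]].
\end{equation}
Setting $z=0$ and using uniqueness we find $U_a|_{z=0}=M_a(y^r,\eps/r)$, and in particular
\begin{equation}
\label{sigma0}
 \sigma(a)\big|_{z=0}=\frac1r\sum_kS_k\,y^{rk}.
\end{equation}

We extend $b\mapsto U_b$ linearly over $K_0$, and term by term in $u$ and $y$, to a map $U$ from $V(K_0,u)$ to itself.
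It is the identity up to $O(y)$, and hence invertible.
By eq.~(\ref{limitD}) the argument which led to eq.~(\ref{deqM}) applies again. It gives
\begin{equation}
\label{deqU}
 \hat D_iU_b=U(B_ib),
 \qquad
 B_ib=h_ib+\frac{t^{\theta_i}-1}{z}\,\sigma(b)\ \in\ R_0[h][[y^r]].
\end{equation}
There is no pole at $z=0$, because $\sigma(b)$ is a series in $y^r$.
We extend $B_i$ in the same way as $U$. Uniqueness also gives
\begin{equation}
\label{psir}
 \hat F^{(r)}=U(\psi^{(r)}),
 \qquad
 \psi^{(r)}=\hat F^{(r)}\big|_{u=0}\in R_0[[y^r]].
\end{equation}

\paragraph{Step 3.}
We show that conjugation by $U$ removes all poles at $z=0$ from the full problem of step~1.
From now on $u$ and $z$ are the independent variables.
From $T_i=1+u\hat D_i$ and eq.~(\ref{deqU}) we get
\begin{equation}
\label{Ttilde}
 \tilde T_i=U^{-1}T_iU=(1+uB_i)\,t^{\theta_i}.
\end{equation}
The commuting operators $\tilde D_i=(\tilde T_i-1)/u$ therefore preserve $V(R_0,u)$, and $\tilde D_iG=h_iG+O(y)$.

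Next we claim that $\Phi=U^{-1}\hat F$ lies in $V(R_0,u)$.
Let us regard $\hat F_s$ as a rational function of $X_1,\dots,X_N$.
The identity $\langle Z\rangle_{k+s}=\langle Z\rangle_k\langle t^kZ\rangle_s$ gives
$\hat F_{k+s}=\hat F_k\cdot\hat F_s(t^{k_1}X_1,\dots,t^{k_N}X_N)$. Hence
\begin{equation}
\label{classes}
 \hat F=\sum_sy^s\,\hat F_s(T)\,\hat F^{(r)},
 \qquad
 \Phi=\sum_sy^s\,\hat F_s(\tilde T)\,\psi^{(r)},
\end{equation}
where $s$ runs over $\{0,\dots,r-1\}^N$.
The module $W=R_0[h][[y^r]][[u]]$ contains $\psi^{(r)}$ and is preserved by the $\tilde T_i$.
The denominator of $\hat F_s(\tilde T)$ is a product of operators
\begin{equation}
 1-t^j\tilde T_i\quad\mbox{and}\quad1-t^j\Lambda\tilde T_i,\qquad0<j<r .
\end{equation}
Modulo $u$ such an operator multiplies $y^{rk}$ by $1-t^{j+rk_i}=1-\zeta^j+O(z)$, which is a unit in $R_0$.
It can therefore be inverted on $W$, order by order in $u$.
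This inverse agrees with the one in eq.~(\ref{classes}), because the operator is invertible on $V(K_0,u)$.
The claim follows.

We now apply lemma~\ref{lem:birkhoff} over $R_0$, with $v=u$, to the series $\Phi$ and the operators $\tilde D_i$.
We obtain an admissible operator with
\begin{equation}
 {\cal P}(\tilde D)\,\Phi=a+u\,\rho+O(u^2),\qquad\rho\in R_0[h][[y]].
\end{equation}
The map $U$ commutes with multiplication by $y$ and $1/u$. Applying it to both sides gives
\begin{equation}
 {\cal P}(\hat D)\,\hat F=a+u\Big(\frac{\sigma(a)}{z}+\rho\Big)+O(u^2).
\end{equation}
By uniqueness over $K_0$ this is the series in eq.~(\ref{defShat}).
With eq.~(\ref{sigma0}) we conclude that
\begin{equation}
\label{polar}
 \hat S_k\big|_{t=\zeta e^z}=
 \begin{cases}
 \dfrac{S_{k/r}}{r\,z}+O(1)&\mbox{if }r|k,\\[2mm]
 O(1)&\mbox{otherwise.}
 \end{cases}
\end{equation}

\paragraph{Step 4.}
Since $dt=\zeta e^zdz$, the residue of $\hat S_k\,dt$ at $t=\zeta$ is $\zeta S_{k/r}/r$ if $r|k$, and zero otherwise.
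The primitive $r$-th roots of unity add up to $\mu(r)$.
The sum of the residues at all roots of unity is therefore the expression in eq.~(\ref{claim}).
By the residue theorem it equals minus the sum of the residues at $t=0$ and $t=\infty$.
The Laurent expansions of an element of $R_t$ at these two points have integer coefficients, so both residues lie in $\Z[h]$.
This proves proposition~\ref{prop:int}. \qed

\section{Equal masses}
\label{sec:equal}

Let us now set all $y_i$ equal to $y$, and hence all $q_i$ equal to $q$.
We write $\theta=y\,d/dy$ and $\theta_q=q\,d/dq$.
The construction in section~\ref{sec:operators} respects permutations of the massive lines.
Thus $|A|=A_1+\dots+A_N$ preserves the symmetric functions on $\Omega$.
The elementary symmetric polynomials $e_0(h),\dots,e_N(h)$ are a $\Z$-basis of the integer-valued ones.
On $\Omega$ we have $j!\,e_j=(|h|)_j$, which is a monic polynomial in $|h|$. We set
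\begin{equation}
 J^{(j)}=j!\,J_{e_j}.
\end{equation}
Then $J^{(0)}=I/\psi$ and $J^{(N+1)}=0$.
For $n=0$, eq.~(\ref{tadpole}) shows that $J^{(N)}$ vanishes as well and that $J^{(l)}$ is a multiple of the tadpole.

\begin{theorem}
\label{thm:equal}
For all $l$ and $N$ we have
\begin{equation}
\label{hessenberg}
 \theta_qJ^{(j)}=\eps\Big(Y_{j+1}J^{(j+1)}+\sum_{i=0}^jf_{ji}J^{(i)}\Big),\qquad0\le j\le N,
\end{equation}
with $f_{ji}\in\Z[[q]]$ and $Y_1,\dots,Y_N\in1+q\Z[[q]]$.
The forms $f_{ji}\,dq/q$ and $jY_j\,dq/q$ are arithmetic.
\end{theorem}

\begin{proof}
We represent functions on $\Omega$ by multilinear polynomials. This reduction preserves integer coefficients and does not raise the degree.
By lemma~\ref{lem:finite}~(i) and proposition~\ref{prop:int} we have
$|A|e_j\,dy/y=\sum_{i\le j+1}\omega_{ji}\,e_i$ with arithmetic forms $\omega_{ji}$.
This gives eq.~(\ref{hessenberg}) with $f_{ji}\,dq/q=(j!/i!)\,\omega_{ji}$ and $jY_j\,dq/q=\omega_{j-1,j}$.
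It remains to show that $Y_j$ itself lies in $1+q\Z[[q]]$.

We return for a moment to independent masses.
For $y$-dependent $g$, eq.~(\ref{deqM}) says that $D_i$ acts on the label $g$ of $M_g$ as $A_i+\theta_i/\eps$.
The map $g\mapsto M_g$ is injective, also modulo ${\cal I}$, since it is the identity up to $O(y)$.
We compare the terms without $1/\eps$ in the labels.
The relation $D_iD_j=D_jD_i$ shows that the $A_i$ commute.
Eq.~(\ref{defL}) with $F=\psi M_1$ shows that $A_i(A_i+1)-y_i(|A|+l)(|A|+l+1)$ annihilates $1$ on $\Omega$.
Let $A_i^+$ be the part of $A_i$ which raises the degree of a multilinear polynomial by one.
Then the $A_i^+$ commute, have integer coefficients, and satisfy $(A_i^+)^2\,1=y_i|A^+|^2\,1$.

For equal masses the elements $v_j=e_j(A^+)\,1$ therefore obey
\begin{equation}
 |A^+|\,v_j=(j+1)\,v_{j+1}+(N-j+1)\,y\,|A^+|^2v_{j-1}.
\end{equation}
It follows that $j!\,v_j=\kappa_j|A^+|^j1$, where $\kappa_0=\kappa_1=1$ and $\kappa_{j+1}=\kappa_j-j(N-j+1)\,y\,\kappa_{j-1}$.
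By the definition of the $Y_j$ this means
\begin{equation}
 v_j=\kappa_j\,(\theta\ln q)^j\,Y_1\cdots Y_j\;e_j(h).
\end{equation}
The left-hand side has integer coefficients and equals $e_j(h)$ at $y=0$.
Both $\kappa_j$ and $\theta\ln q$ lie in the group $1+q\Z[[q]]$.
Hence so do all the products $Y_1\cdots Y_j$, and therefore all $Y_j$.
\end{proof}

The next proposition shows that the result does not depend on how the $\eps$-form was found.

\begin{proposition}
\label{prop:unique}
Let $K={\cal P}I$, where ${\cal P}$ is a vector of polynomials in $\theta/\eps$ and $1/\eps$ with coefficients in $\C[[y]]$.
Assume that ${\cal P}$ reduces at $y=0$ to $a(\theta/\eps)$, where the vector of polynomials $a$ is independent of $\eps$.
If $\theta K=\eps BK$ with an $\eps$-independent matrix $B=\sum_{k\ge0}B^{(k)}y^k$, then $K=J_{a(|h|)}$.
In particular, the components of $K$ are constant linear combinations of the $J^{(j)}$.
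\end{proposition}

\begin{proof}
Let $G=\sum_kG_ky^k$ be the result of applying ${\cal P}$ to $F$, with $\theta/\eps$ replaced by $|D|$.
The different powers $(-y)^{\eps|\nu|}$ separate. At each $\nu$ with $c_\nu\ne0$ we thus have
\begin{equation}
 \big(k+\eps|\nu|-\eps B^{(0)}\big)G_k=\eps\sum_{j<k}B^{(k-j)}G_j,\qquad G_0=a(|\nu|).
\end{equation}
By induction $G_k=O(\eps)$ for $k>0$, so $[G]=a$ at these points.
On the other hand, eq.~(\ref{deqM}) shows that $G=M_g$ with entries of $g$ in $\C[h,1/\eps][[y]]$.
If $c_\nu=0$ for some $\nu$, then by eq.~(\ref{tadpole}) we may change $g$ at this point
without changing $K$ or the values of $G$ at the other points. We choose $g=a$ there.
If $g-a$ were not zero on $\Omega$, its term of lowest order in $y$ would survive in $[M_{g-a}]$ at a point with $c_\nu\ne0$.
This contradicts $[G]=a$.
\end{proof}

The bases of \cite{PWW3,PWW4,PWW} are of this type.
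Apart from the tadpole, they are generated from $I/\psi$ by applying $\theta_q/\eps$,
subtracting earlier integrals multiplied by power series, and dividing by the $Y$-invariants.
Their normalisation contains an extra factor $(-y)^{l\eps}$, which adds the arithmetic form $l\,d\ln y$ to the diagonal.
Their kernels are therefore constant linear combinations of arithmetic ones.
If the polynomials $a$ have rational coefficients, one common denominator clears all Fourier coefficients of all kernels.

As an illustration we take the five-loop invariant listed in \cite{PWW}, where $y$ and $q$ have the opposite sign.
In our convention it reads $Y_2=1+2q+46q^2+1010q^3+21550q^4+463502q^5+\dots$.
The exponents $n_k$ of $2Y_2\,dq/q$ are $4$, $44$, $672$, $10752$, $185400$, in agreement with theorem~\ref{thm:equal}.

\section{Feynman integrals evaluating to iterated integrals of Eisenstein series}
\label{sec:family}

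Let us finally take three lines of equal mass and $n\ge0$ massless lines, so that $l=n+2$.
For $N=3$ the mirror map and the period are \cite{Zagier}
\begin{align}
 y&=\frac{\eta(\tau)^4\eta(6\tau)^8}{\eta(2\tau)^8\eta(3\tau)^4}=q-4q^2+10q^3-20q^4+\dots,\nonumber\\
 \psi&=\frac{\eta(2\tau)^6\eta(3\tau)}{\eta(\tau)^3\eta(6\tau)^2}=1+3q+3q^2+3q^3+3q^4+\dots.
 \label{eta}
\end{align}
The holomorphic modular forms of weight $w$ for $\Gamma_1(6)$ are the products of $\psi^w$ with polynomials in $y$
of degree at most $w$ \cite{BDDPT}. We introduce
\begin{align}
 \Delta&=(1-y)(1-9y),& \alpha&=(n-1)n(n+1)(n+2),\nonumber\\
 b&=-(4n+3)+10(2n+1)y+9y^2,& \beta&=n(n+1)(n+2)(n+3),
\end{align}
and the modular forms
\begin{gather}
 f_2=\tfrac12b\,\psi^2,\qquad g_2=\Delta\psi^2,\qquad f_3=\Delta\psi^3,\nonumber\\
 f_4=\Big[\tfrac14(1+3y)^4-2n(n+2)\big(1-15y+27y^2-45y^3\big)\Big]\psi^4 .
 \label{kernels}
\end{gather}

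\begin{theorem}
\label{thm:family}
For every $n\ge0$ the vector $K=(K_1,\dots,K_4)$ of eq.~(\ref{basisK}), with $K_1=(-y)^{l\eps}I/\psi$, satisfies
\begin{equation}
\label{family}
 \frac1{2\pi i}\frac{d}{d\tau}K=\eps
 \begin{pmatrix}
 -f_2&1&0&0\\
 f_4&-f_2&f_3&f_3\\
 -\alpha f_3&0&0&0\\
 \beta f_3&0&0&-g_2
 \end{pmatrix}K .
\end{equation}
The forms $f_2$, $g_2$, $f_3$ and $f_4$ are Eisenstein series for $\Gamma_1(6)$.
\end{theorem}

\begin{proof}
We first derive a differential equation for $I$.
For $\nu_i\in\{0,-1\}$ the series
\begin{equation}
 y^{\eps/2+\eps\nu_i}\sum_k\frac{y^k}{(1+\eps\nu_i)_k(1+\eps\nu_i+\eps)_k}
\end{equation}
is annihilated by $\theta^2-x$, where $x=y+\eps^2/4$.
A product of three solutions is annihilated by the symmetric cube
$\theta^4-10x\theta^2-10(\theta x)\theta+9x^2-3(\theta^2x)$.
After removing the factor $y^{3\eps/2}$ this operator becomes $p_4(\theta)-y\,p_2(\theta)+9y^2$, with
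\begin{equation}
 p_4=\theta(\theta+\eps)(\theta+2\eps)(\theta+3\eps),
 \qquad
 p_2=10\theta^2+(10+30\eps)\theta+3+15\eps+18\eps^2 .
\end{equation}
The numerator in eq.~(\ref{lauricella}) multiplies the $k$-th coefficient of the product by $\prod_{j=1}^kZ(\eps|\nu|+j)$,
where $Z(\theta)=(\theta+l\eps)(\theta+l\eps+\eps)$. Hence
\begin{equation}
 p_4(\theta)\,I=Z(\theta)\big[y\,p_2(\theta)-9y^2Z(\theta+1)\big]I .
\end{equation}

Next we isolate an operator of second order.
We pass to $\tilde I=(-y)^{l\eps}I$, which replaces $\theta$ by $\theta-l\eps$ and $Z(\theta)$ by $\theta(\theta+\eps)$.
Polynomial division gives
\begin{gather}
 \prod_{j=-1}^2(\lambda-n-j)=\lambda(\lambda+1)\,Q(\lambda)+\alpha(\lambda+1)-\beta\lambda,\nonumber\\
 Q(\lambda)=\lambda^2-(4n+3)\lambda+6n^2+10n+2 .
\end{gather}
Using this with $\lambda=\theta/\eps$ we arrive at
\begin{equation}
\label{split}
 \theta(\theta+\eps)\,{\cal L}\tilde I=\eps^3\big[\beta\theta-\alpha(\theta+\eps)\big]\tilde I,
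 \qquad
 {\cal L}={\cal L}_0+\eps\big(b\,\theta+\tfrac12(\theta b)\big)+\eps^2c,
\end{equation}
where
\begin{equation}
 {\cal L}_0=\theta\,\Delta\,\theta-3y+9y^2,
 \qquad
 c=6n^2+10n+2-(10n^2+10n-2)\,y .
\end{equation}

We now change the variable.
The operator ${\cal L}_0$ is the Picard--Fuchs operator of the sunrise integral, with solutions $\psi$ and $\psi\ln q$.
Its Wronskian gives $\theta_q=\Delta\psi^2\theta$, and ${\cal L}_0\psi=0$ gives the operator identity
$\psi{\cal L}_0\psi=\theta\,\Delta\psi^2\,\theta$. Therefore
\begin{equation}
\label{square}
 \Delta\psi^3{\cal L}\,\psi=\theta_q^2+\eps\big(2f_2\theta_q+(\theta_qf_2)\big)+\eps^2\Delta c\,\psi^4
 =(\theta_q+\eps f_2)^2-\eps^2f_4 .
\end{equation}
In the last step we used that $b^2/4-\Delta c$ equals the square bracket in eq.~(\ref{kernels}).
We choose the basis
\begin{align}
 K_1&=\frac{\tilde I}{\psi},&
 K_3&=\frac{(\theta+\eps){\cal L}\tilde I}{\eps^3}+(\alpha-\beta)\tilde I,\nonumber\\
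 K_2&=\Big(\frac{\theta_q}{\eps}+f_2\Big)K_1,&
 K_4&=\frac{{\cal L}\tilde I}{\eps^2}-K_3 .
 \label{basisK}
\end{align}
The first row of eq.~(\ref{family}) is the definition of $K_2$, and the second row is eq.~(\ref{square}) applied to $K_1$.
Eq.~(\ref{split}) gives $\theta K_3=-\eps\alpha\tilde I$ and $(\theta+\eps)K_4=\eps\beta\tilde I$, which are the last two rows.

It remains to identify the kernels. We use the standard Eisenstein series
\begin{gather}
 E_2=-\frac1{24}+\sum_{k\ge1}\frac{kq^k}{1-q^k},\qquad
 E_3=-\frac19+\sum_{k\ge1}\Big(\frac k3\Big)\frac{k^2q^k}{1-q^k},\nonumber\\
 E_4=\frac1{240}+\sum_{k\ge1}\frac{k^3q^k}{1-q^k},
\end{gather}
where $(\frac k3)$ is the Legendre symbol, and write $E_{w,d}=E_w(q^d)$. Then
\begin{align}
 g_2&=-4E_{2,1}+16E_{2,2}+12E_{2,3}-48E_{2,6},\nonumber\\
 f_2&=-(4+2n)E_{2,1}+(4-4n)E_{2,2}-(24+30n)E_{2,3}+(60+84n)E_{2,6},\nonumber\\
 f_3&=-E_{3,1}-8E_{3,2},\nonumber\\
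 f_4&=6E_{4,1}+54E_{4,3}+6n(n+2)\big(E_{4,1}+15E_{4,3}-96E_{4,6}\big).
 \label{eisenstein}
\end{align}
The right-hand sides are modular forms for $\Gamma_1(6)$.
At weight two this uses that the coefficients $x_d$ of $E_{2,d}$ satisfy $\sum_dx_d/d=0$.
A form of weight $w$ is fixed by its coefficients up to $q^w$, so eq.~(\ref{eisenstein}) follows from the expansions
\begin{align}
 g_2&=1-4q+4q^2+\dots,\nonumber\\
 f_2&=-\tfrac32-4q-8q^2-n\,(2+2q+10q^2)+\dots,\nonumber\\
 f_3&=1-q-5q^2-q^3+\dots,\nonumber\\
 f_4&=\tfrac14+6q+54q^2+222q^3+438q^4\nonumber\\
 &\quad-2n(n+2)\big(1-3q-27q^2-129q^3-219q^4\big)+\dots,
\end{align}
which are obtained from eq.~(\ref{eta}).
\end{proof}

The boundary condition follows from eqs.~(\ref{lauricella}) and (\ref{basisK}).
Up to terms suppressed by powers of $q$, and with $\lambda_j=n+2-j$, we have
\begin{equation}
 K\simeq\sum_{j=0}^3\binom3jc^{(j)}(-q)^{\eps\lambda_j}
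 \begin{pmatrix}1\\ \lambda_j-2n-\frac32\\ (\lambda_j+1)Q(\lambda_j)+\alpha-\beta\\ -\lambda_jQ(\lambda_j)-\alpha+\beta\end{pmatrix}.
\end{equation}
Every order in $\eps$ of the $(n+2)$-loop integral $K_1$ is thus a linear combination of iterated integrals
in the five letters $1$, $f_2$, $g_2$, $f_3$ and $f_4$.
For $n=0$ we have $\alpha=\beta=0$, the integral $K_4$ vanishes and $K_3$ is the tadpole.
We recover the sunrise system of \cite{AWtalk}, written at the cusp $p^2=\infty$ instead of $p^2=0$.

Let us compare eq.~(\ref{eisenstein}) with the general theory.
The coefficient of $E_{w,d}$ is always divisible by $d$, so all exponents $n_k$ are integers.
The fractional constant terms of $f_2$ and $f_4$ come from the half-integer shift in $K_2$.
Moreover, $\Gamma_1(6)$ has the cusp form $y\Delta\psi^4$ of weight four, which could have appeared in $f_4$.
It drops out for every $n$, as propositions~\ref{prop:eis} and~\ref{prop:unique} require.

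\section{Conclusions}
\label{sec:conclusions}

We have shown that an arithmetic property of the modular kernels of the sunrise integral
persists for banana integrals with any number of loops and arbitrary masses, including the cases governed by Calabi--Yau manifolds.
Every entry of the $\eps$-form is the dlog form of an infinite product with integer exponents,
and the transformation to this form has integer coefficients.
For equal masses this proves the integrality of the $q$-expansions at all loop orders and adds the Gauss congruences at all primes.
With three massive lines the kernels are Eisenstein series for $\Gamma_1(6)$ at every loop order, and we have given them explicitly.
Our integrality results concern the expansion at large momentum.
We have not studied the expansions at the other singular points, nor graphs outside the banana family.

\end{document}
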